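\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\sT}{\mathsf T}
\newcommand{\Hm}{{H^1_m}}
\newcommand{\Hd}{{H^{-1}_m}}
\newcommand{\av}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
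Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large NEWTON'S LAW FOR THE FISHER INFORMATION\\[2pt] WITHOUT QUANTIZED CIRCULATION}

\bigskip
{\small\bf Abstract}

\medskip
\begin{minipage}{15cm}\small
For positive densities the Schr\"odinger equation is Newton's law on the space of probability measures, with a potential containing the Fisher information. If the density vanishes on a vortex, a wave function exists only when the circulation is quantized. We prove that Newton's law is locally well posed for non-quantized vortices as well, on every closed Riemannian manifold of dimension at least two. No symmetry or smallness is assumed, and the admitted data are dense in the energy space. The vortex is a free boundary of codimension two, which we fix by a canonical change of variables. The resulting flow is Hamiltonian, but unlike the linear Schr\"odinger flow it does not preserve the Fubini--Study metric. Thus the non-quantized states of Wallstrom's objection carry a deterministic dynamics of their own, and cannot be dismissed as ill posed.
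\end{minipage}
\end{center}

\section{\normalsize\normalfont INTRODUCTION}

Let $(M,g)$ be a closed Riemannian manifold of dimension $d\ge2$. Given $V\in C^\infty(M)$ and $U\in C^\infty([0,\infty))$ with $U(0)=0$, consider the potential
\[
F(\mu)=\int_M V\,d\mu+\int_M U(\mu)\,dx+\frac18\int_M|\nabla\ln\mu|^2d\mu .
\]
Measures are identified with their densities, and $\hbar=1$. A curve with $\partial_t\mu+\dv(\mu v)=0$ obeys Newton's law for $F$ if
\begin{equation}\label{newton}
\frac d{dt}\int_M v\cdot\xi\,d\mu-\int_M\nabla\xi(v,v)\,d\mu=-\frac d{d\epsilon}\Big|_{\epsilon=0}F\big((\exp\epsilon\xi)_*\mu\big)
\end{equation}
for all smooth vector fields $\xi$. For gradient fields $v$ and $\xi$ this is the equation $\nabla^{\mathcal W}_{\dot\mu}\dot\mu=-\nabla^{\mathcal W}F$ in the Wasserstein calculus of OTTO \cite{Otto} and LOTT \cite{Lott}. VON RENESSE \cite{vR} showed, formally and for $U=0$, that MADELUNG's substitution $\psi=\sqrt\mu\,e^{iS}$, $v=\nabla S$ \cite{Mad} relates it symplectically to the Schr\"odinger equation
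\begin{equation}\label{seq}
i\partial_t\psi=-\tfrac12\Delta\psi+V\psi+U'(|\psi|^2)\psi .
\end{equation}
This suggests that \eqref{newton} is the basic law and \eqref{seq} a convenient way of solving it.

The argument needs $\mu>0$, and the dynamics does not preserve this. If $\mu$ vanishes on a set $\Sigma$ of codimension two, a curl-free velocity on $M\setminus\Sigma$ may have any circulation around $\Sigma$, whereas a wave function forces it into $2\pi\mathbb Z$. This was noted by TAKABAYASI \cite{Tak} and became WALLSTROM's objection \cite{Wal} to hydrodynamic and stochastic foundations of quantum mechanics. It raises a question of analysis. Does Newton's law define an evolution at all when the circulation is not quantized? If not, the quantization condition could be read as a condition of solvability.

The existing Cauchy theory avoids this case. ANTONELLI--MARCATI \cite{AM} construct weak solutions from wave functions. ANTONELLI--MARCATI--ZHENG \cite{AMZ} and BIANCHINI \cite{Bi} lift hydrodynamic data to wave functions under a quantization hypothesis, and KHESIN--MODIN \cite{KM} identify the quantized states with the coadjoint orbits in the image of a momentum map. The theory of strong solutions \cite{BDD} excludes vacuum, and the weak solutions from convex integration \cite{DFM} are neither unique nor required to be irrotational. REDDIGER--POIRIER \cite{RP} construct stationary, rotationally symmetric non-quantized solutions in the plane, and ask whether a distributional formulation might yield a well-posed theory that recovers \eqref{seq}. The models of moving vortex lines in \cite{FT,GRT} add a vortex energy or a regularization to \eqref{newton}. We know of no existence or uniqueness theorem for \eqref{newton} itself with general moving non-quantized vortices, even for $d=2$.

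We prove such a theorem in all dimensions (theorem \ref{main}). It applies to a dense set of data for any smooth framed vortex with any non-integer circulations, for example any link in $S^3$. Secondly, we show that for $U=0$ the flow fails to preserve the Fubini--Study metric for every such choice (theorem \ref{data}). So the quantized states are not singled out by the distributional equations, by local well-posedness or by the symplectic structure. They are singled out by the metric of KHESIN--MISIO\L EK--MODIN \cite{KMM}.

The difficulty is that the problem is nonlinear even for $U=0$. One can solve \eqref{seq} for a multivalued $\psi$ with a fixed Aharonov--Bohm flux $2\pi\alpha$ on $\Sigma$. In a normal coordinate $Z$ the solution behaves like $c_0Z^\alpha+c_1\bar Z^{1-\alpha}$, and holding the vortex in place takes a force proportional to $c_0\bar c_1$. This violates \eqref{newton}. The vortex has to move so that the force vanishes, and no explicit law for its velocity is given.

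Our remedy is to use $\psi^{1/\alpha}$ as an independent variable near $\Sigma$, and to do so in a way that keeps the symplectic form constant. Newton's law becomes a quasilinear Hamiltonian system with a fixed singular weight and a coercive Hessian. Several ingredients have elliptic ancestors. GELL-REDMAN \cite{GR} treats the force-free condition for harmonic maps into conical surfaces. DONALDSON \cite{Do} deforms branch sets of two-valued harmonic functions by the Nash--Moser method, and KRUMMEL \cite{Kr} studies them by a partial hodograph transform. Scalar Schauder estimates for weights like ours are due to CORA--FIORAVANTI--VITA \cite{CFV}. Commuting with time derivatives only follows DAFERMOS--HRUSA \cite{DH}, and uniqueness rests on the relative energy method, cf.\ \cite{GLT}.

The results are local in time. Ordinary zeros of $\psi$ are unrestricted, but each non-quantized vortex must be nondegenerate, with circulation less than $2\pi$ in modulus. Collisions involving such vortices are not treated.

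\section{\normalsize\normalfont MADELUNG FLOWS WITH ARBITRARY CIRCULATION}

We write $\langle a,b\rangle=\re\bar ab$. The total mass is conserved and its value plays no role.

\begin{definition}
A \emph{vortex state} consists of a closed set $\Sigma\subset M$, a flat Hermitian line bundle $L$ over $M\setminus\Sigma$ and a $C^1$ section $\psi$ of $L$, such that near each point of $\Sigma$
\[
\psi=\zeta^\alpha,\qquad 0<\alpha<1,
\]
where $\zeta$ is a $C^1$ submersion to $\C$ with zero set $\Sigma$. The identity is meant for local branches and parallel unitary frames, and isomorphic states are identified. A \emph{vortex path} is the same object over $[0,T]\times M$, with each $\zeta(t,\cdot)$ a submersion.
\end{definition}

The fields
\[
\mu=|\psi|^2,\quad j=\mu v=\langle i\psi,\nabla\psi\rangle,\quad \sT=\re\nabla\bar\psi\otimes\nabla\psi,\quad e=\tfrac12|\nabla\psi|^2+V\mu+U(\mu)
\]
are single-valued and integrable. The circulation of $v$ around $\Sigma$, oriented by $\zeta$, is $2\pi\alpha$. It may differ between components. If $\psi$ has no zeros off $\Sigma$, the state carries the same information as $(\mu,v)$. The energy is $\cH=\int e\,dx=\frac12\int|v|^2d\mu+F(\mu)$. Since $\sT=\mu v\otimes v+\nabla\sqrt\mu\otimes\nabla\sqrt\mu$ almost everywhere, \eqref{newton} reads
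\begin{equation}\label{momentum}
\frac d{dt}\int j\cdot\xi\,dx=\int\Big(\sT:\nabla\xi+\tfrac14\nabla\mu\cdot\nabla\dv\xi+(\mu U'-U)\dv\xi-\mu\nabla V\cdot\xi\Big)dx .
\end{equation}

\begin{definition}
A vortex path is a \emph{Madelung flow} if it solves \eqref{seq} weakly off $\Sigma$ and satisfies \eqref{momentum} for all smooth $\xi$ on $M$.
\end{definition}

Where $\psi$ is smooth and nonzero, the first condition is just Madelung's system for $(\mu,S)$. The second says that Newton's law holds across the vortex.

As in any boundary value problem, smoothness in time requires compatible data. We call a state \emph{regular} if, in coordinates attached to the vortex, the state and all the time derivatives computed from the equation at $t=0$ are of class $C^{1,\gamma}$. Definition \ref{regular} makes this precise.

\begin{theorem}\label{main}
For every regular vortex state $\psi_0$ there are $T>0$ and a Madelung flow on $[0,T]$ starting at $\psi_0$. It consists of regular states and conserves mass, energy and the circulation of each component of $\Sigma$. Every Madelung flow starting at $\psi_0$ with $\cH(t)\le\cH(0)$ coincides with it on their common interval. The time $T$ is locally uniform, and the solution depends Lipschitz continuously on the data in the energy norm, in the sense of propositions \ref{exist} and \ref{unique}.
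\end{theorem}

\begin{theorem}\label{data}
Let $\Sigma\ne\emptyset$ be a smooth closed submanifold of codimension two with trivial normal bundle. Let $L$ be a topologically trivial flat Hermitian line bundle over $M\setminus\Sigma$ with nontrivial holonomy around each component of $\Sigma$.
\begin{enumerate}
\item Regular vortex states are dense in $H^1(M\setminus\Sigma;L)$.
\item If $U=0$, the Madelung flow of one of these states has $\frac d{dt}\int|\partial_t\psi|^2dx\neq0$ at $t=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bundle defined by a curl-free velocity on $M\setminus\Sigma$ is topologically trivial, and the normal bundle is trivial if $M$ is orientable and $d\le3$. For $U=0$ and unit mass, $\int|\partial_t\psi|^2dx-\cH^2$ is the squared Fubini--Study speed. It is constant for the orbits of any isometric flow, in particular for the Schr\"odinger equation with or without a fixed Aharonov--Bohm flux.
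\end{remark}

\begin{lemma}\label{innerlem}
A vortex path which solves \eqref{seq} off $\Sigma$ satisfies $\partial_t\mu+\dv j=0$ on $M$. It is a Madelung flow if and only if, for all $t$ and all $C^1$ vector fields $\xi$,
\begin{equation}\label{inner}
-2\int\langle i\partial_t\psi,\xi\cdot\nabla\psi\rangle\,dx=\int\big(e\dv\xi-\sT:\nabla\xi+\mu\nabla V\cdot\xi\big)dx .
\end{equation}
The right hand side is the derivative of $\cH$ when the values of $\psi$ are transported along $\xi$.
\end{lemma}

\begin{proof}
Off $\Sigma$ we have, in distributions, the continuity equation and
\[
\partial_tj=2\langle i\partial_t\psi,\nabla\psi\rangle-\nabla\langle i\partial_t\psi,\psi\rangle,\qquad
\langle i\partial_t\psi,\psi\rangle=e+\mu U'-U-\tfrac14\dv\nabla\mu .
\]
The differentiated quantities are $O(|\zeta|^{2\alpha-1})$ and the others are integrable. A cutoff at $|\zeta|\sim\epsilon$ therefore costs $O(\epsilon^{2\alpha})$, and all three identities hold on $M$. Inserting them turns \eqref{momentum} into \eqref{inner}. Both sides of \eqref{inner} are continuous in $t$ and in $\xi\in C^1$. The last assertion is a change of variables.
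\end{proof}

\section{\normalsize\normalfont CANONICAL COORDINATES NEAR A VORTEX STATE}

The symplectic form used in \cite{vR}, $\omega(\delta\psi,\delta'\psi)=2\int\langle i\delta\psi,\delta'\psi\rangle dx$, is finite on variations which move the vortex, since these are $O(|\zeta|^{\alpha-1})$. We construct Darboux coordinates for it in which the vortex stands still.

\begin{proposition}[Canonical charts]\label{chart}
Given a vortex state $\psi_0$, there are a Hermitian line bundle $D$ over $M$, a smooth submanifold $\Sigma_*$ of codimension two, a weight $m$ and a smooth map $x(y,h)$ from a disc bundle in $D$ to $M$, with the following properties. The sections $h$ in an open set $\cO\subset C^1(M;D)$ represent vortex states, among them $\psi_0$, and $y\mapsto x(y,h(y))$ is a diffeomorphism carrying $\Sigma_*$ to the vortex. Moreover:
\begin{enumerate}
\item The weight is smooth and positive off $\Sigma_*$. Near each point of $\Sigma_*$ there are coordinates $y=(z,s)\in\C\times\R^{d-2}$ with $m=|z|^{2\alpha-2}$ and $\zeta(x(y,h(y)))=z$.
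\item The energy is $E(h)=\int m\,\cL(y,h,\nabla h)\,dy$. Here $\cL(y,h,p)$ is smooth off $\Sigma_*$, and all its $(h,p)$-derivatives exist and are Lipschitz across $\Sigma_*$.
\item The symplectic form is $\omega(w,w')=\int m\langle iw,w'\rangle dy$.
\item A vortex path starting in $\cO$ is represented for a short time by a $C^1$ section $h(t,y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Along $\Sigma$ the exponent $\alpha$ is locally constant, and $\zeta$ is unique up to constant rotations. Choose a small neighbourhood $W$ of $\Sigma$ whose closure contains no other zeros of $\psi_0$. Over $W$ the functions $\zeta$ form a section $\zeta_0$ of a flat Hermitian line bundle $L'$. Give its fibres the cone metric $\alpha^2|\zeta|^{2\alpha-2}|d\zeta|^2$, and fix a neighbourhood $W'\Subset W$ of $\Sigma$.

Let $\cN$ consist of the points at fibre distance less than $\epsilon$ from $\zeta_0$ in $L'$, and from $\psi_0$ in $L|_{M\setminus\overline{W'}}$, glued by $\psi=\psi_0(\zeta/\zeta_0)^\alpha$. For small $\epsilon$ the gluing map is an isometry of fibres, and in parallel frames it is $\zeta\mapsto\mathrm{const}\cdot\zeta^\alpha$. Hence $\cN$ is a smooth manifold of dimension $d+2$ fibred over $M$. Its $C^1$ sections transversal to $\{\zeta=0\}$ are vortex states. A vortex path starting at such a section remains a section for a short time, because transition constants do not depend on $t$.

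Let $\Gamma_0\subset\cN$ be the graph of $\psi_0$. Near $\{\zeta=0\}$ the map $d\zeta$ is onto on $T\Gamma_0$, so $T\Gamma_0$ has a complement inside $\ker d\zeta$. Complements form an affine space. A partition of unity and smoothing therefore give a smooth plane field $D$ near $\Gamma_0$, transversal to $\Gamma_0$ and contained in $\ker d\zeta$ near $\{\zeta=0\}$. It inherits an orientation from the fibres of $\cN$. Choose a smooth metric on $\cN$ which equals $g+|d\zeta|^2$ near $\{\zeta=0\}$. This makes $D$ a Hermitian line bundle.

The exponential map embeds a closed disc bundle of $D|_{\Gamma_0}$. The same holds, with the same radius, for any smooth section $\Gamma$ sufficiently $C^1$-close to $\Gamma_0$, and then $\Gamma_0$ is a graph over $\Gamma$. Identify $\Gamma$ with $M$ and put $z=\zeta|_\Gamma$, $\Sigma_*=\{z=0\}$. In the resulting coordinates $(y,h)$ on $\cN$ we have $\zeta=z(y)$ near $\Sigma_*$, since the level sets of $\zeta$ are totally geodesic there. For a small radius the other discs miss $\{\zeta=0\}$.

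Choose $m$ as in (i). Twice the product of $dx$ and the fibre area is $m(y)\varrho(y,h)\,dy\,d^2h$, with $\varrho$ smooth and positive. Replacing $h$ by $h\,(2\int_0^1\varrho(y,\theta h)\theta\,d\theta)^{1/2}$ makes $\varrho=1$. Let $x(y,h)$ be the projection to $M$ and $J$ the Jacobian of $y\mapsto x(y,h(y))$. Now (i) and (iv) are clear. So is (ii), because near $\Sigma_*$
\begin{equation}\label{lagr}
\cL=\tfrac12\alpha^2|\nabla_x\zeta|^2J+|z|^2\big(V+U(\mu)/\mu\big)J,\qquad \mu=|z|^{2\alpha}.
\end{equation}
Finally let $\delta\psi=\mathsf Bw$ be the variation at fixed $x$ induced by $\delta h=w$. Measure the fibre coordinates from the graph in both systems. The differential of the chart is then block triangular along the graph, so $2J\det\mathsf B=m$. Since $\langle i\mathsf Bw,\mathsf Bw'\rangle=\det\mathsf B\,\langle iw,w'\rangle$, (iii) follows.
\end{proof}

Put $\sigma_\alpha=\min(1,2-2\alpha)$, and note that $\sigma_\alpha>1-2\alpha$. Fix $\gamma>0$ smaller than all the $\sigma_\alpha$ that occur, and an integer $q\ge d/(1-\gamma)$. For sections of $D$ we use
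\[
X=C^{1,\gamma},\qquad Y=L^q(m\,dy),\qquad \Hm=H^1(m\,dy),\qquad\Hd=(\Hm)^* .
\]
Here $\Hm$ is the completion of all smooth sections, with no condition on $\Sigma_*$. Let $(\cdot,\cdot)$ be the real pairing of $L^2(m\,dy)$, and $\Dv\Phi=m^{-1}\dv(m\Phi)\in\Hd$. In local coordinates the smooth density of $dy$ is absorbed into $\cL$. With $P=\partial_p\cL$ and $a=\partial_p^2\cL$, the gradient and the Hessian of $E$ are
\[
N(h)=-\Dv P+\partial_h\cL,\qquad A(h)w=-\Dv(a\nabla w+bw)+b^T\nabla w+cw .
\]
Hamilton's equation is
\begin{equation}\label{ham}
i\partial_th=N(h)\quad\text{in }\Hd .
\end{equation}
Its linearization preserves $\omega$, since $A$ is symmetric.

\begin{definition}\label{regular}
A vortex state is \emph{regular} if, in some canonical chart and for some $\gamma$ as above, it is represented by $\bar h(0)$ for a curve $\bar h\in C^\infty(\R;X)$ such that $i\partial_t\bar h-N(\bar h)$ vanishes to infinite order at $t=0$ in $\Hd$. We call $\bar h$ a \emph{formal solution}.
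\end{definition}

By Borel's lemma this is only a condition on the Taylor coefficients, which are computed recursively from the state.

\begin{lemma}\label{toham}
A Madelung flow represented by a $C^1$ section $h(t,y)$ solves \eqref{ham}.
\end{lemma}

\begin{proof}
For $w$ supported off $\Sigma_*$ we have
\begin{equation}\label{offcore}
(N(h),w)=2\int\big\langle-\tfrac12\Delta\psi+V\psi+U'\psi,\mathsf Bw\big\rangle dx .
\end{equation}
This is clear for smooth $\psi$, and follows by approximation for $\psi\in C^1\cap H^2_{\rm loc}$. By \eqref{seq} our $\psi(t)$ is in this class, so \eqref{offcore} equals $\omega(\partial_th,w)$. For smooth $w$ supported near $\Sigma_*$, the variation $h+\epsilon w$ transports the values of $\psi$ along the $C^1$ field $\xi=\partial_hx\,w$. The required identity is then \eqref{inner}.
\end{proof}

Next we compute the equation on $\Sigma_*$. For a flux $\Phi\in T_yM\otimes D_y$ let $\Phi^n=dz(\Phi)$ be its \emph{normal part}, a real $2\times2$ matrix. Let $G^\circ$ be the trace-free part of the Gram matrix $G$ of $\nabla_x\re\zeta$ and $\nabla_x\im\zeta$. Let $B=-d\zeta\,\partial_hx$. This is the invertible matrix which sends $\delta h$ to $\delta\zeta$. For $y\in\Sigma_*$ put
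\[
\cS_y=\cS_y(h)=\{\Phi:\ \Phi^nB^{-1}\text{ is symmetric and trace-free}\}.
\]
We call $h$ \emph{conformal} if $G^\circ=0$ on $\Sigma_*$.

\begin{lemma}\label{core}
Near $\Sigma_*$ we have $P^n=\alpha^2JG^\circ B+O(|z|^2)$. If $h$ is conformal and $y_0\in\Sigma_*$, then:
\begin{enumerate}
\item $a(y_0)$ and $b(y_0)$ take values in $\cS_{y_0}$. Every $\Phi\in\cS_{y_0}$ has the same normal part as some $a(y_0)p$ with $|p|\le C|\Phi^n|$.
\item After a linear change of $y$ which fixes $z$, and a real linear change of $w$, the form $\int m\,a(y_0)(\nabla w,\nabla w)$ on $C_c^\infty(\R^d)$ is a positive multiple of
\begin{equation}\label{model}
Q(w)=\int|z|^{2\alpha-2}\big(4|\partial_{\bar z}w|^2+|\nabla_sw|^2\big)dy .
\end{equation}
\end{enumerate}
In this case $a$ also satisfies the Legendre--Hadamard condition uniformly on $M$.
\end{lemma}

\begin{proof}
Only the first term of \eqref{lagr} matters. An increment $\delta p$ multiplies the Jacobian matrix $D_yx$ by $1+K$, where $K=\partial_hx\,\delta p\,(D_yx)^{-1}$. Thus $|\nabla_x\zeta|^2J$ becomes
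\begin{equation}\label{expand}
|d\zeta\,(1+K)^{-1}|^2\det(1+K)\,J .
\end{equation}
For $\delta p=w\otimes dz^k$, $k=1,2$, we have $K=(\partial_hx\,w)\otimes d\zeta^k$, and the linear term of \eqref{expand} is $2J(G^\circ Bw)^k$. This is the formula for $P^n$. At a conformal point its variation is $\alpha^2J\,\delta G^\circ B$. Since $\delta G^\circ$ takes all symmetric trace-free values as $K$ varies, (i) follows.

For (ii), choose linear coordinates $(x',x'')$, orthonormal up to a common factor, with $d\zeta=dx'$. Choose linear $y$-coordinates with $D_yx=1$, so that $y'=z$. Then $K=D\xi$ with $\xi=\partial_hx\,w$, and $\xi'=-Bw$. Write $K$ in blocks $K_{11},\dots,K_{22}$. Up to a positive factor the quadratic term of \eqref{expand} is
\[
|K_{11}|^2-2\det K_{11}+|K_{12}|^2+(\tr K_{22})^2-\tr K_{22}^2 .
\]
The first three terms equal $4|\partial_{\bar z}\xi'|^2+|\nabla_s\xi'|^2$. The last two form a divergence in $s$, and integrate to zero because $m$ does not depend on $s$.

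On rank-one matrices the expression equals $|D\xi'|^2$, which gives the Legendre--Hadamard condition on $\Sigma_*$. Off $\Sigma_*$, linearizing \eqref{offcore} shows that the principal symbol is a positive multiple of $\mathsf B^T\mathsf B$. Uniformity follows by continuity.
\end{proof}

\section{\normalsize\normalfont SOLUTION OF HAMILTON'S EQUATION}

Fix a formal solution $\bar h$ and put $h_0=\bar h(0)$. Then $N(h_0)\in Y$, so $P^n=0$ on $\Sigma_*$ by lemma \ref{normal} of the appendix. Hence $h_0$ is conformal. Freezing coefficients and using lemma \ref{core} and \eqref{coercive}, we obtain G\aa rding's inequality for $A(h_0)$. It persists under $C^1$-small changes of $h_0$. We shrink $\cO$ to a small $C^1$-ball about $h_0$ and fix $\Lambda$, $c_0>0$ with
\begin{equation}\label{garding}
((A(h)+\Lambda)w,w)\ge c_0\|w\|_\Hm^2\qquad(h\in\cO).
\end{equation}
In particular $N+\Lambda$ is strongly monotone on $\cO$.

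\begin{proposition}\label{inverse}
There are a ball $\cB\subset Y$ about $f_0=(N+\Lambda)h_0$ and a smooth map $\Theta:\cB\to X$ with values in $\cO$ such that $(N+\Lambda)\Theta(f)=f$. Each derivative of $\Theta$ is bounded on $\cB$. In particular $(A(\Theta(f))+\Lambda)^{-1}=\Theta'(f)$ is bounded from $Y$ to $X$, uniformly in $f$.
\end{proposition}

\begin{proof}
Write $N(h)=N(h_0)+A(h_0)(h-h_0)-\Dv\Phi(h)+g(h)$, where $\Phi$ and $g$ are the Taylor remainders of $P$ and $\partial_h\cL$. They are smooth maps from a ball in $X$ to $C^\gamma$, have bounded derivatives, and vanish to second order at $h_0$.

The Schauder estimate of proposition \ref{schauder} only admits fluxes lying in $\cS(h_0)$ on $\Sigma_*$, so we first solve a modified equation. Let $\Pi$ be the orthogonal projection onto $\cS(h_0)^\perp$ over $\Sigma_*$, and $\mathcal E:C^\gamma(\Sigma_*)\to C^\gamma(M)$ a bounded extension operator. By that proposition and the implicit function theorem,
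\[
h=h_0+(A(h_0)+\Lambda)^{-1}\big[f-f_0+\Dv\big(\Phi(h)-\mathcal E\Pi\Phi(h)\big)-g(h)\big]
\]
has a solution $h=\Theta(f)$ for $f$ near $f_0$, with the stated smoothness and bounds.

It remains to see that the modification vanishes. By lemma \ref{core}(i), $\Pi\Phi(h)=\Pi P(h)$. The equation gives $\Dv(P(h)-\mathcal E\Pi P(h))\in Y$, so $P(h)^n=(\Pi P(h))^n$ on $\Sigma_*$ by lemma \ref{normal}. The left side lies in the plane of normal parts of $\cS(h)$. The right side lies in a fixed plane, which is complementary to it for $h=h_0$ and hence for $h$ near $h_0$. So $P(h)^n=0$. Therefore $P(h)\in\cS(h_0)$ and $\Pi P(h)=0$.
\end{proof}

\begin{lemma}\label{linear}
Let $h\in C^\infty([0,T];X)$ take values in $\cO$, and let $g\in C^\infty([0,T];\Hd)$. Every solution $w\in C^\infty([0,T];\Hm)$ of $i\partial_tw=A(h)w+g$ satisfies
\begin{equation}\label{energy}
\|w(t)\|_\Hm\le Ce^{C't}\Big(\|w(0)\|_\Hm+\|g(0)\|_\Hd+\int_0^t\|\partial_tg\|_\Hd\Big).
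\end{equation}
Here $C$ depends only on $\cO$, and $C'$ also on $\sup\|\partial_th\|_{C^1}$. If $g$ vanishes to infinite order at $t=0$, there is a unique such solution which does so too.
\end{lemma}

\begin{proof}
Testing with $\partial_tw$ and with $iw$ gives
\[
\frac d{dt}\Big[\tfrac12((A+\Lambda)w,w)+(g,w)\Big]=\tfrac12((\partial_tA)w,w)+(\partial_tg,w)+\Lambda(Aw+g,iw).
\]
Now \eqref{garding} and Gronwall's lemma yield \eqref{energy}. The computation also applies to Galerkin approximations in complex subspaces with $w(0)=0$, all of whose time derivatives vanish at $0$. The function $\partial_t^kw$ solves the equation with source $\partial_t^kg+[\partial_t^k,A]w$. The time derivative of this source involves only $\partial_t^lw$ with $l\le k$. So all time derivatives of the approximations are bounded in $\Hm$, and we may pass to the limit.
\end{proof}

We shall use the Gagliardo--Nirenberg--Moser inequalities \cite[Ch.~13]{Tay} in the time variable alone. On intervals whose length is bounded above and below,
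\begin{align}
\|\phi(u)\|_{H^k}&\le C(1+\|u\|_{H^k}),\label{m1}\\
\|[\partial_t^{k+1},u]w\|_{L^2}&\le C\big(\|\partial_tu\|_\infty\|w\|_{H^k}+\|\partial_tu\|_{H^k}\|w\|_\infty\big),\label{m2}\\
\|u\|_{W^{2k,q}}^q&\le C\|u\|_\infty^{q-2}\|u\|_{H^{kq}}^2 .\label{m3}
\end{align}
In \eqref{m1}, $u$ ranges in a fixed compact set near which $\phi$ is smooth. We apply these inequalities for fixed $y$ and then integrate against $m\,dy$.

\begin{proposition}\label{exist}
Equation \eqref{ham} has a solution $h\in C^\infty([0,T];X)$ with values in $\cO$ and with the Taylor series of $\bar h$ at $t=0$. The same $T>0$ serves for all formal solutions close to $\bar h$ in $C^{q+2}([-1,1];X)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The iteration.} The unknown is $u=\partial_th$. Put $\bar u=\partial_t\bar h$ and
\[
f[u](t)=iu(t)+\Lambda\Big(h_0+\int_0^tu\Big).
\]
Fix $\tau\le1$ such that $f[\bar u]$ stays in the ball concentric to $\cB$ of half the radius for $|t|\le\tau$. Let $I=[-\tau,T]$ with $T\le\tau$. We consider $u\in C^\infty(I;X)$ with $u=\bar u$ for $t\le0$ and
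\begin{equation}\label{bound}
\|u\|_X+\|\partial_tu\|_Y\le K\quad\text{on }I .
\end{equation}
If $T$ is small depending on $K$, then $f[u]$ stays in $\cB$ and $\|\partial_t\Theta(f[u])\|_X\le CK$.

Start with $u^0=\bar u$. Given $u^n$, put $h^n=\Theta(f[u^n])$ and $A_n=A(h^n)$. We have $(N+\Lambda)\bar h=f[u^n]+O(t^\infty)$, so by strong monotonicity $h^n$ and $\bar h$ have the same Taylor series at $0$. Hence $i\partial_t\bar u-A_n\bar u$ vanishes to infinite order there. Lemma \ref{linear}, applied to $u^{n+1}-\bar u$, provides $u^{n+1}\in C^\infty(I;\Hm)$ with
\[
i\partial_tu^{n+1}=A_nu^{n+1}\quad(t\ge0),\qquad u^{n+1}=\bar u\quad(t\le0).
\]
For $t\ge0$ it follows that
\begin{align}
u^{n+1}&=(A_n+\Lambda)^{-1}(i\partial_t+\Lambda)u^{n+1},\label{res}\\
(A_n+\Lambda)\partial_th^n&=(A_{n-1}+\Lambda)u^n\qquad(n\ge1).\label{link}
\end{align}

We check that $u^{n+1}\in C^\infty(I;X)$. All $L^p$ spaces here carry the weight $m$. The resolvent in \eqref{res} maps $L^2$ to $\Hm\subset L^{p_0}$ for some $p_0>2$, and $L^q$ to $L^\infty$. By interpolation there is $\delta>0$ such that it maps $L^p$ to $L^{p_1}$ for $2\le p\le q$, where $1/p_1=1/p-\delta$. So if $u^{n+1}\in C^\infty(I;L^p)$, then it is bounded in $L^{p_1}$. Interpolating these two facts, it lies in $C^\infty(I;L^{p_2})$ for every $p_2<p_1$. After finitely many steps we reach $C^\infty(I;Y)$, and then \eqref{res} and proposition \ref{inverse} give the claim.

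\smallskip
\emph{Step 2. Energy estimates.} Suppose that \eqref{bound} holds up to time $t$ for $u^0,\dots,u^{n+1}$. Let $\|\cdot\|_k$ be the norm of $H^k((-\tau,t);\Hm)$. The constants below do not depend on $n$ or $T$, and depend on $K$ only where indicated. Apply $\partial_t^k$ to \eqref{link} and use \eqref{garding}, \eqref{m1} and \eqref{m2}. This gives
\[
\|h^n\|_{k+1}\le C_{K,k}\big(1+\|u^n\|_k+\|h^n\|_k+\|h^{n-1}\|_k\big).
\]
By induction on $k$, and since $h^0$ is fixed,
\[
\|h^n\|_{k+1}\le C_{K,k}\big(1+\max_{l\le n}\|u^l\|_k\big).
\]
The function $\partial_t^ku^{n+1}$ solves the linear equation with source $g=[\partial_t^k,A_n]u^{n+1}$, and
\[
\partial_tg=[\partial_t^{k+1},A_n]u^{n+1}-(\partial_tA_n)\partial_t^ku^{n+1}.
\]
By \eqref{m1} and \eqref{m2}, the norm of $\partial_tg$ in $L^2((0,t);\Hd)$ is at most $C_{K,k}(1+\|u^{n+1}\|_k+\|h^n\|_{k+1})$. The initial terms in \eqref{energy} depend only on the Taylor series of $\bar h$. Therefore
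\[
\beta_k(t)=\max_{1\le l\le n+1}\ \sup_{[0,t]}\ \sum_{r\le k}\|\partial_t^ru^l\|_\Hm
\]
satisfies
\begin{equation}\label{gronwall}
\beta_k(t)\le C_ke^{C_Kt}+C_{K,k}\sqrt t\,\Big(1+\int_0^t\beta_k^2\Big)^{1/2}.
\end{equation}
By Gronwall's lemma $\beta_k\le C_{K,k}$ for every $k$. Inserting this into \eqref{gronwall} with $k=q$, we get $\beta_q\le2C_q$ if $T$ is small depending on $K$.

\smallskip
\emph{Step 3. The bound \eqref{bound}.} Let $S$ be the supremum over $[-\tau,t]$ of $\|u^{n+1}\|_X+\|\partial_tu^{n+1}\|_Y$. It is finite by step 1. Use \eqref{res}, the embedding $W^{2,q}\subset C^1$ in time, and \eqref{m3} with $k=1$. We obtain
\[
S\le C\big(1+S^{1-2/q}\|u^{n+1}\|_q^{2/q}\big),\qquad\text{hence}\qquad S\le C_*(1+\beta_q(t)),
\]
with $C_*$ independent of $K$. Choose $K>C_*(1+2C_q)$ so large that $\bar u$ satisfies \eqref{bound} strictly on $[-\tau,\tau]$. Then choose $T$ as required in steps 1 and 2. By continuity in $t$ and induction on $n$, all $u^n$ satisfy \eqref{bound} on $I$.

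Now step 2 and \eqref{m3} bound $u^n$ in every $C^k(I;Y)$. By proposition \ref{inverse} and \eqref{res}, $h^n$ and $u^n$ are bounded in every $C^k(I;X)$. The choice of $T$ involved only $\cO$, $\Theta$, $\tau$ and the $C^{q+2}$ norm of $\bar h$, which proves the last assertion of the proposition.

\smallskip
\emph{Step 4. Convergence.} Let $\eta_n=h^n-h^{n-1}$, so that $\eta_n(0)=0$. The difference $u^{n+1}-u^n$ solves the linear equation with source $(A_n-A_{n-1})u^n$. By \eqref{energy}, \eqref{link} and the bounds just obtained,
\[
\|(u^{n+1}-u^n)(t)\|_\Hm\le C\int_0^t\|\partial_t\eta_n\|_\Hm,\qquad\|\partial_th^n-u^n\|_\Hm\le C\|\eta_n\|_\Hm .
\]
With Gronwall's lemma these give $\|\partial_t\eta_{n+1}(t)\|_\Hm\le C\int_0^t\|\partial_t\eta_n\|_\Hm$. So $h^n$ and $u^n$ converge in $C(I;\Hm)$, and the limits satisfy $\partial_th=u$ on $[0,T]$. By interpolation $u^n\to u$ in every $C^k(I;Y)$. Hence $h=\Theta(f[u])$ is smooth with values in $X$, and $(N+\Lambda)h=i\partial_th+\Lambda h$ on $[0,T]$.
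\end{proof}

The solution conserves energy, since $\frac d{dt}E(h)=(i\partial_th,\partial_th)=0$.

\begin{proposition}\label{unique}
Let $h$ be the solution above. Let $\tilde h(t,y)$ be a $C^1$ solution of \eqref{ham} with values in $\cO$ and $E(\tilde h(t))\le E(\tilde h(0))$. Then
\[
\|\tilde h(t)-h(t)\|_\Hm\le C\|\tilde h(0)-h(0)\|_\Hm
\]
on their common interval, where $C$ depends only on $h$ and $\cO$.
\end{proposition}

\begin{proof}
Let $w=\tilde h-h$. By \eqref{garding} the relative energy
\[
E(\tilde h)-E(h)-(N(h),w)+\tfrac\Lambda2(w,w)
\]
is comparable to $\|w\|^2_\Hm$. The two equations give
\[
\frac d{dt}(N(h),w)=-\big(N(\tilde h)-N(h)-A(h)w,\partial_th\big),\qquad\frac d{dt}(w,w)=2\big(N(\tilde h)-N(h),iw\big).
\]
Both are $O(\|w\|_\Hm^2)$, the first because $\partial_th$ is bounded in $C^1$. Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
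The solution $h$ represents a vortex path of regular states. Off $\Sigma_*$, interior Schauder theory applied to $N(h)=i\partial_th$ gives $h(t)\in C^2$. So \eqref{seq} holds there by \eqref{offcore}, and \eqref{inner} holds for $\xi$ supported off the vortex. To remove this restriction we improve the exponent $\gamma$ at the core.

Fix $t$, a point $y_0=0\in\Sigma_*$, and $\sigma'$ with $\max(\gamma,1-2\alpha)<\sigma'<\sigma_\alpha$. As before, $h(t)$ is conformal. The function $\Dv P$ is bounded, and
\[
P=P(y_0)+a(y_0)\big(\nabla h-\nabla h(y_0)\big)+O\big(|y|+|y|^\gamma|\nabla h-\nabla h(y_0)|\big).
\]
In the notation of the appendix, suppose that $\av{\nabla h-\nabla h(y_0)}_R\le CR^\sigma$. This is true for $\sigma=\gamma$. Lemma \ref{campanato} then gives the same bound with exponent $\min(\sigma+\gamma,\sigma')$. After finitely many steps we get $\av{G^\circ}_R\le CR^{\sigma'}$, uniformly along the component of $\Sigma_*$.

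Now apply \eqref{inner} to $\chi(|\zeta|/\epsilon)\xi$, where $\chi$ vanishes near $0$ and equals one on $[1,\infty)$. Near the vortex $|(\sT-eg)\nabla\zeta|\le Cm(|G^\circ|+|\zeta|^2)$. The terms containing $\chi'$ are therefore $O(\epsilon^{2\alpha-1+\sigma'})$ and tend to zero. By lemma \ref{innerlem} the path is a Madelung flow and conserves mass. The exponents $\alpha$ are fixed by the chart.

Finally, suppose that a Madelung flow with $\cH(t)\le\cH(0)$ agrees with ours up to a time $t_0$. Shortly afterwards it is represented in $\cO$ and solves \eqref{ham}, by lemma \ref{toham}. Proposition \ref{unique} shows that the two agree beyond $t_0$. By continuity they agree throughout.
\end{proof}

\section{\normalsize\normalfont REGULAR DATA AND THE FUBINI--STUDY METRIC}

We produce formal solutions by prescribing the motion of the vortex and solving for $\psi$.

\begin{proof}[Proof of theorem \ref{data}]
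\emph{Step 1. Expansion at the core.} Frame $\Sigma$, and let $\Sigma_t$ be a smooth framed motion of it whose normal velocity at $t=0$ is the first vector of the frame. Let $(Z,s,t)$ be moving Fermi coordinates, with $Z=re^{i\theta}$. We write $O_*(r^\lambda)$ for functions whose derivatives with $k$ differentiations in $Z,\bar Z$, and any number in the other variables, are $O(r^{\lambda-k})$.

Near a component of $\Sigma$, the bundle $L$ is the product of the bundle of $Z^\alpha$, for some $\alpha\in(0,1)$, and a flat bundle over $\Sigma$. The latter is topologically trivial, as one sees on a parallel copy of $\Sigma$. Let $c(s)$ be a smooth unit section of it.

After Taylor expansion of the coefficients, $i\partial_t+\frac12\Delta-V$ equals $2\partial_Z\partial_{\bar Z}$ plus terms which lower the homogeneity in $Z$ by at most one. Consider formal sums of terms
\[
\phi(s,t)\,r^\lambda(\ln r)^ke^{i(\alpha+n)\theta},\qquad k\ge0,\ n\in\mathbb Z,
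\]
with finitely many terms below each order $\lambda$. On these, $\partial_Z\partial_{\bar Z}$ has a right inverse which raises $\lambda$ by two, found by solving an Euler equation in $r$. The Taylor series of $U'(|\psi|^2)\psi$ preserves sums of positive order and does not lower the order.

Starting from the harmonic term $cZ^\alpha$, we can thus remove the error in \eqref{seq} order by order. Asymptotic summation gives
\[
\psi_1=cZ^\alpha+O_*(r^{\alpha+\sigma})\qquad\text{for all }\sigma<1,
\]
which solves \eqref{seq} up to $O_*(r^\infty)$. If $U=0$, we obtain in the same way a second such solution
\[
\psi_2=c\bar Z^{2-\alpha}+O_*(r^{2-\alpha+\sigma}),\qquad \bar Z^{2-\alpha}=Z^\alpha\bar Z^2r^{-2\alpha}.
\]
Put $\psi_{\rm loc}=\psi_1+\kappa\psi_2$, where $\kappa\in\C$ and $\kappa=0$ unless $U=0$.

\smallskip
\emph{Step 2. The data.} Let $\varphi\in C_c^\infty(M\setminus\Sigma;L)$, and let $\chi$ be a compactly supported cutoff equal to one near $0$. For small $\epsilon$ put
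\[
\psi_0=\varphi+\chi(r/\epsilon)\,\psi_{\rm loc}(0).
\]
The sections $\varphi$ are dense in $H^1$, because $\Sigma$ has capacity zero. The second term has $H^1$ norm $O(\epsilon^\alpha)$ near each component. So (i) follows once we show that $\psi_0$ is regular.

Off $\Sigma$, equation \eqref{seq} determines a Taylor series in $t$ starting with $\psi_0$. Near $\Sigma$ its coefficients differ from those of $\psi_{\rm loc}$ by $O_*(r^\infty)$. Borel's lemma gives a vortex path $\hat\psi$ for small $|t|$ which has this series, is smooth off $\Sigma_t$, and equals $\psi_{\rm loc}+O_*(r^\infty)$ near $\Sigma_t$. Its local root is
\[
\zeta=c^{1/\alpha}Z+O_*(r^{1+\sigma})\qquad\text{for all }\sigma<\sigma_\alpha .
\]

Let $\bar h$ represent $\hat\psi$ in a canonical chart. Near $\Sigma_*$ it is found by solving $\zeta(t,x(y,h))=z$. Since $B$ is invertible, we may use $Z(t,x(y,h))$ as the unknown in place of $h$. The equation becomes $\tilde c\,Z+O_*(|Z|^{1+\sigma})=z$, with smooth parameters $(t,y)$ and $\tilde c(t,y)\neq0$. The inverse function theorem on rescaled dyadic annuli gives $Z=z/\tilde c+O_*(|z|^{1+\sigma})$. So $\bar h$ is a smooth section plus $O_*(|z|^{1+\sigma})$. In particular it is smooth in $t$ with values in $X$.

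The distributions $\partial_t^k(i\partial_t\bar h-N(\bar h))|_{t=0}$ vanish off $\Sigma_*$. Each $\bar h(t)$ is conformal, so $P^n$ and all its time derivatives are $O(|z|^\sigma)$. Cutting off a test section at $|z|\sim\epsilon$ therefore costs $O(\epsilon^{2\alpha-1+\sigma})+o(1)$. Taking $\sigma>1-2\alpha$, we see that these distributions vanish in $\Hd$. Hence $\psi_0$ is regular.

\smallskip
\emph{Step 3. The speed.} Let $U=0$. In the chart, $\int|\partial_t\psi|^2dx$ is the integral against $m\,dy$ of a smooth function of $(y,h,\nabla h,\partial_th)$. Its derivative at $t=0$, which we call $\mathcal D(\kappa)$, is therefore the same for the Madelung flow and for $\hat\psi$.

Put $w=\partial_t\hat\psi$. At $t=0$ and off $\Sigma$ we have $\partial_t|w|^2+\dv\im(\bar w\nabla w)=0$. In the moving coordinates $|w|^2$ and its time derivative are $O(r^{2\alpha-2})$, which is integrable. Hence
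\[
\mathcal D(\kappa)=\lim_{r\to0}\int_{\{|Z|=r\}}\big(\im(\bar w\,\partial_rw)-\nu|w|^2\big),
\]
where $\nu$ is the bounded normal speed of the tube. At $t=0$ we have $w=w_1+\kappa w_2$, with
\[
w_1=-\alpha cZ^{\alpha-1}+O_*(r^{\alpha-1+\sigma}),\qquad w_2=-(2-\alpha)c\bar Z^{1-\alpha}+O_*(r^{1-\alpha+\sigma}).
\]
The terms quadratic in $w_1$ give $\mathcal D(0)$, and those quadratic in $w_2$ tend to zero. Among the mixed terms only the leading part of $\im(\bar w\partial_rw)$ survives. Both leading terms have the angular factor $e^{i(\alpha-1)\theta}$, and for $f=k_1r^{\alpha-1}+k_2r^{1-\alpha}$ one has $r\im(\bar ff')=2(1-\alpha)\im(\bar k_1k_2)$. Therefore
\[
\mathcal D(\kappa)-\mathcal D(0)=4\pi\,\im\kappa\int_\Sigma\alpha(1-\alpha)(2-\alpha)\,ds .
\]
So $\mathcal D(0)$ and $\mathcal D(i)$ cannot both vanish, which proves (ii).
\end{proof}

\section{\normalsize\normalfont APPENDIX - SCHAUDER ESTIMATES AT THE VORTEX CORE}

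We adapt CAMPANATO's method \cite{GM}. Balls $B_R$ are centred at a point $y_0=0$ of $\Sigma_*=\{z=0\}$. We write $(w)_R$ for the mean of $w$ over $B_R$ with respect to $m\,dy$, and $\av w_R=((|w|^2)_R)^{1/2}$. Since $m$ is bounded below, $R\av f_R\le CR^\gamma\|f\|_Y$.

The weight $|z|^{2\alpha-2}$ belongs to the Muckenhoupt class $A_2$. So the weighted Poincar\'e inequalities hold on balls, and $\Hm\subset L^{p_0}(m\,dy)$ for some $p_0>2$ \cite{FKS}. Also the Beurling transform $\partial_{\bar z}w\mapsto\partial_zw$ is bounded on the weighted $L^2(\C)$ \cite{CF}. Hence the form \eqref{model} is coercive:
\begin{equation}\label{coercive}
Q(w)\ge c_\alpha\int m|\nabla w|^2dy\qquad(w\in C_c^\infty(\R^d)).
\end{equation}

\begin{lemma}\label{normal}
If $\Phi_0$ is constant and $\Dv(\Phi_0+\Phi)=f$ in $B_R$, then $|\Phi_0^n|\le C(\av\Phi_R+R\av f_R)$. In particular a continuous flux with $\Dv\Phi\in Y$ has $\Phi^n=0$ on $\Sigma_*$.
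\end{lemma}

\begin{proof}
By scaling let $R=1$. The distribution $\dv(m\Phi_0)=\Phi_0\cdot\nabla m$ depends linearly and injectively on $\Phi_0^n$, because $\alpha\ne1$. So finitely many test functions control $\Phi_0^n$. For the second claim take $\Phi_0=\Phi(y_0)$ and let $R\to0$.
\end{proof}

\begin{lemma}\label{decay}
Let $v\in\Hm(B_1)$ solve the Euler--Lagrange equation of $Q$, and let $0<\sigma<\sigma_\alpha$. There is an affine $\ell$ with $\av{\nabla v-\nabla\ell}_\theta\le C\theta^\sigma\av{\nabla v}_1$ for small $\theta$.
\end{lemma}

\begin{proof}
Normalize $(v)_1=0$ and $\av{\nabla v}_1=1$. Caccioppoli's inequality holds by \eqref{coercive}. Taking difference quotients, all $\partial_s^kv$ are locally bounded in $\Hm$. Hence $s\mapsto v(\cdot,s)$ is smooth with values in $\Hm$ of a fixed disc, and so with values in $L^p$ of the disc for every $p<\infty$. For each $s$,
\[
4\partial_z(m\,\partial_{\bar z}v)=-m\Delta_sv
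\]
holds in distributions on the disc, including its centre. So $m\,\partial_{\bar z}v$ is the sum of an antiholomorphic function and the convolution of $-m\Delta_sv/4$ with $1/(\pi\bar z)$. By H\"older's inequality with large $p$, it is $O(1+|z|^{2\alpha-1-\epsilon})$ on a smaller disc, for any $\epsilon>0$. Thus $|\partial_{\bar z}v|\le C|z|^\sigma$.

Now insert
\[
\frac1{z'-z}=\frac1{z'}+\frac z{z'^2}+\frac{z^2}{z'^2(z'-z)}
\]
into the Cauchy--Pompeiu formula. This yields $v(z,s)=v_0(s)+v_1(s)z+O(|z|^{1+\sigma})$. The argument applies equally to $\partial_s^kv$, so $v_0$ and $v_1$ have bounded derivatives. Hence $|v-\ell|\le C|y|^{1+\sigma}$ for $\ell=v_0(0)+\nabla v_0(0)\cdot s+v_1(0)z$. This $\ell$ solves the equation, and Caccioppoli's inequality for $v-\ell$ finishes the proof.
\end{proof}

From now on $h\in X$ is conformal, $a_0=a(y_0)$ and $\cS=\cS_{y_0}$. By lemma \ref{core}(ii), inequality \eqref{coercive} and lemma \ref{decay} hold for the operator $\Dv(a_0\nabla\,\cdot)$, uniformly in $y_0$. Put $n(R)=\av w_R+\av{\nabla w}_R$.

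\begin{lemma}\label{campanato}
Let $0<\sigma<\sigma_\alpha$, and let $w\in\Hm(B_{R_0})$ solve $\Dv(a_0\nabla w+\Phi)=f$. Suppose that for all $R\le R_0$
\[
\epsilon_R:=\min_{\Phi_0\in\cS}\av{\Phi-\Phi_0}_R+R\av f_R\le R^\sigma\big(K+C_0n(R)\big).
\]
Then there is an affine $\ell$ such that for all $R\le R_0$
\[
|\ell(0)|+|\nabla\ell|+R^{-1-\sigma}\av{w-\ell}_R+R^{-\sigma}\av{\nabla w-\nabla\ell}_R\le C\big(K+n(R_0)\big).
\]
\end{lemma}

\begin{proof}
Let $p=(\nabla w)_R$ and $\eta(R)=\av{\nabla w-p}_R$, and let $\Phi_0$ attain the minimum. By lemma \ref{normal}, the normal part of $a_0p+\Phi_0\in\cS$ is $O(\eta(R)+\epsilon_R)$. By lemma \ref{core}(i), we can change $p$ by this amount to some $p'$ with $(a_0p'+\Phi_0)^n=0$. Then $w'=w-p'y$ solves $\Dv(a_0\nabla w'+\Phi-\Phi_0)=f$.

Let $v$ solve $\Dv(a_0\nabla v)=0$ in $B_R$ with the boundary values of $w'$. By coercivity $\av{\nabla v-\nabla w'}_R\le C\epsilon_R$. Apply lemma \ref{decay} to $v$ with an exponent larger than $\sigma$. For a fixed small $\theta$ we get
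\[
\eta(\theta R)\le\tfrac12\theta^\sigma\eta(R)+C\epsilon_R .
\]
Put $R_k=\theta^kR_0$, $x_k=R_k^{-\sigma}\eta(R_k)$ and $M_k=K+|(w)_{R_k}|+|(\nabla w)_{R_k}|$. Poincar\'e's inequality gives $n(R_k)\le C(M_k+R_k^\sigma x_k)$, and so
\[
x_{k+1}\le\tfrac12x_k+C_1(M_k+R_k^\sigma x_k),\qquad M_{k+1}\le M_k+C_1R_k^\sigma(x_k+M_k).
\]
Thus $\max(x_k,2C_1M_k)$ grows at most by a factor $1+CR_k^\sigma$ in each step, and stays bounded. Summing over scales, $(\nabla w)_R$ converges to some $\nabla\ell$ at rate $R^\sigma$. By Poincar\'e's inequality the means of $w-\nabla\ell\cdot y$ then converge to some $\ell(0)$ at rate $R^{1+\sigma}$.
\end{proof}

\begin{proposition}\label{schauder}
Let $f\in Y$, and let $\Phi\in C^\gamma$ satisfy $\Phi(y)\in\cS_y$ on $\Sigma_*$. If $w\in\Hm$ solves $(A(h)+\Lambda)w=f+\Dv\Phi$, then $w\in X$ and
\[
\|w\|_X\le C\big(\|w\|_\Hm+\|f\|_Y+\|\Phi\|_{C^\gamma}\big).
\]
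\end{proposition}

\begin{proof}
Let the norms on the right be at most one. Away from $\Sigma_*$ this is the classical interior estimate for Legendre--Hadamard systems with $C^\gamma$ coefficients \cite[Ch.~5]{GM}. Near $y_0\in\Sigma_*$ write the equation as
\[
\Dv\big(a_0\nabla w+[\Phi+(a-a_0)\nabla w+bw]\big)=b^T\nabla w+(c+\Lambda)w-f .
\]
Take $\Phi_0=\Phi(y_0)+b(y_0)(w)_R$, which lies in $\cS$ by lemma \ref{core}(i). By Poincar\'e's inequality the hypothesis of lemma \ref{campanato} holds with $\sigma=\gamma$. Let $\ell=\ell_{y_0}$ be the resulting affine function. Comparing two base points on a common ball gives
\[
|\nabla\ell_{y_0}-\nabla\ell_{y_1}|\le C|y_0-y_1|^\gamma .
\]

The difference $w-\ell$ solves an equation of the original form with flux $\Phi_1=\Phi+a\nabla\ell+b\ell\in C^\gamma$. Lemma \ref{normal} with $R\to0$ shows that $\Phi_1(y_0)^n=0$. So we may replace $\Phi_1$ by $\Phi_1-\Phi_1(y_0)$.

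Let $y$ have distance $r$ from $\Sigma_*$, with nearest point $y_0$. Rescale $B_{r/2}(y)$ to unit size and divide $m$ by $r^{2\alpha-2}$. The weight becomes uniformly smooth and positive. The function $r^{-1-\gamma}(w-\ell)$ is bounded in $L^2$, and its data are bounded in $C^\gamma$ and $L^q$. The interior estimate gives
\[
|\nabla w-\nabla\ell_{y_0}|\le Cr^\gamma\quad\text{and}\quad[\nabla w]_{C^\gamma}\le C\qquad\text{on }B_{r/4}(y).
\]
For two points in one such ball use the second bound. For any other pair, both distances to $\Sigma_*$ are at most a constant times the distance between the points, and we use the first bound together with the comparison of the $\ell_{y_0}$. Hence $\nabla w\in C^\gamma$.
\end{proof}

\end{document}
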